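\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.125in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\boxop}{\Box_{h,\mu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Exponential decay of Bergman kernels]{A short proof of the exponential decay of Bergman kernels on complete Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Dall'Ara, and Son proved an Agmon-type bound for weighted Bergman kernels on complete Hermitian manifolds with a lower Ricci bound and a coercive complex Laplacian. We give a short, self-contained proof of their theorem, with the same range of decay rates, an explicit constant independent of the dimension, and a weaker curvature condition for coercivity.

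The bound is an immediate consequence of a weighted $L^2$ estimate for the Bergman projection and a mean value inequality. The first comes from a single orthogonality relation, and the second from the second variation formula. No heat equation, Sobolev inequality, or volume comparison is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier proofs}
Let $M$ be a connected complex manifold with a Hermitian metric $h$. We write $d$ and $\vol$ for the distance and volume of the Riemannian metric $g=2\Re h$, and $\vol(p,r)$ for the volume of the closed ball $B(p,r)$. A smooth real function $\psi$ determines a measure $\mu=e^{-2\psi}\vol$. The \emph{Bergman kernel} $K_\mu$ is the integral kernel of the orthogonal projection $P$ of $L^2(M,\mu)$ onto its subspace $A^2(M,\mu)$ of holomorphic functions. We are concerned with the estimate
\begin{equation}\label{decay}
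|K_\mu(p,q)|\,e^{-\psi(p)-\psi(q)}\leq C\,\frac{e^{-\gamma d(p,q)}}{\sqrt{\vol(p,1)\vol(q,1)}}\qquad(p,q\in M).
\end{equation}
Bounds of this type have been reached in several ways.

\begin{enumerate}[label=(\arabic*),leftmargin=2.5em]
\item Christ \cite{Christ} on $\mathbb C$, and Dall'Ara \cite{DallAra} on $\mathbb C^n$, treat the weighted complex Laplacian as a Schr\"odinger operator, in the spirit of Agmon \cite{Agmon}.

\item Delin \cite{Delin}, Lindholm \cite{Lindholm}, and Schuster and Varolin \cite{SV} start from weighted estimates for the minimal solution of the $\dbar$-equation, which they obtain from pointwise curvature hypotheses. See \cite{HWZ} for a recent use of this method.

\item Under bounded geometry, high powers of a positive line bundle are handled with the heat semigroup by Ma and Marinescu \cite{MM}, and with weighted resolvent estimates by Kordyukov, Ma, and Marinescu \cite{KMM}. Seto's thesis \cite{Seto} contains a heat kernel argument, joint with Lu, for polarized K\"ahler manifolds with a lower Ricci bound.

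\item Berger, Dall'Ara, and Son \cite{BDS} require neither a K\"ahler metric nor bounded geometry, and they replace positivity of the curvature by coercivity. They prove a localization formula and a Caccioppoli inequality for $(0,1)$-forms, deduce $L^2$ decay of canonical solutions of the $\dbar$-equation, and make it pointwise with the mean value theorem of Li, Schoen, and Tam \cite{LS,LT}. They then pass to $K_\mu$ by a cutoff, Kohn's formula for $P$, a diagonal bound, and the Bishop--Gromov theorem.
\end{enumerate}

We know of no other proof in the generality of \cite{BDS}. The purpose of this note is to give a more direct one.

\subsection{Our results}
In holomorphic coordinates, write $h=h_{j\bar k}\,dz^j\otimes d\bar z^k$ and $\omega_h=ih_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $\tr_{\omega_h}(i\partial\dbar\psi)=h^{j\bar k}\partial_j\partial_{\bar k}\psi$. The torsion of $h$ and the two forms derived from it are
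\begin{gather*}
T^l_{jk}=h^{l\bar m}(\partial_jh_{k\bar m}-\partial_kh_{j\bar m}),\qquad
\theta=2\Re\big(T^l_{jl}\,dz^j\big),\\
T\circ\overline T=h^{a\bar l}h^{c\bar m}h_{j\bar s}h_{r\bar k}\,T^r_{ac}\,\overline{T^s_{lm}}\;dz^j\wedge d\bar z^k .
\end{gather*}
If $e^{-2\varphi}$ is the density of $\mu$ with respect to Lebesgue measure in the chart, then $F^\mu=i\partial\dbar\varphi$ is the \emph{curvature form} of $\mu$. Finally, $\|\cdot\|$ is the $L^2$ norm defined by $h$ and $\mu$, and $\dbar^*$ is the Hilbert space adjoint of the maximal extension of $\dbar$. The complex Laplacian $\boxop=\dbar\dbar^*+\dbar^*\dbar$ is called \emph{$b^2$-coercive} if
\begin{equation}\label{coercive}
b^2\|v\|^2\leq\|\dbar v\|^2+\|\dbar^*v\|^2\quad\text{for all $(0,1)$-forms } v\in\dom\dbar\cap\dom\dbar^*.
\end{equation}

\begin{thm}\label{main}
Let $(M,h)$ be a complete Hermitian manifold whose Levi-Civita Ricci curvature satisfies $\Ric\geq-\kappa g$, with $\kappa\geq0$. Let $\mu=e^{-2\psi}\vol$, and suppose that for some $b>0$ and $B\geq0$
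\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\boxop$ is $b^2$-coercive;
\item $\tr_{\omega_h}(i\partial\dbar\psi)+\frac18|\theta|_h^2\leq B$.
\end{enumerate}
Then \eqref{decay} holds whenever $0\leq\gamma<\sqrt2\,b$, with
\begin{equation}\label{constant}
C=\frac{22\,e^{22(2B+\kappa^2+\gamma)}}{1-\gamma/(\sqrt2\,b)}.
\end{equation}
Furthermore, \textup{(i)} is satisfied if
\begin{equation}\label{curv}
F^\mu\geq\tfrac12b^2\omega_h+\tfrac i4\,T\circ\overline T.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{BDS}. Negative values of $B$ or $\gamma$ may be replaced by $0$. The sufficient conditions for (i) given there are $F^\mu\geq\frac12b^2\omega_h$ when $T=0$, and in general
\[
F^\mu\geq\sigma b^2\omega_h+\frac{\sigma}{2\sigma-1}\,i\,T\circ\overline T\quad\text{for some }\sigma>\tfrac12 .
\]
Each implies \eqref{curv}, since $iT\circ\overline T\geq0$ and $\sigma/(2\sigma-1)>\frac12$. We have not tried to optimize \eqref{constant}. Note that it does not involve the dimension, which enters the argument of \cite{BDS} through the mean value and volume comparison theorems.

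\subsection{Plan of the paper and ingredients of the proof}
Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:L2} we show that (i) makes $P$ bounded for the norms $\|e^\eta f\|$, where $\eta$ is bounded and $\gamma$-Lipschitz. In Section \ref{sec:mean} we show that (ii) bounds point evaluations. Since $K_\mu(\cdot,q)$ represents the functional $f\mapsto Pf(q)$, these two facts give \eqref{decay} at once (Section \ref{sec:proof}). This is the main saving: we never invert $\boxop$ or cut off the kernel, and the intermediate decay theorems of \cite{BDS} are not needed. The criterion \eqref{curv} is proved independently in Section \ref{sec:basic}.

Weighted bounds for $P$ under curvature hypotheses appear in the work of Berndtsson and Charpentier \cite{BC}; compare also \cite{Delin}. To obtain one from coercivity alone, we combine Agmon's choice of test function with the identity \eqref{lagrange}, which is also responsible for the rate $\sqrt2\,b$ in \cite{BDS}. From \cite{BDS} we take the idea of viewing weighted holomorphic functions as Riemannian subsolutions. The integration by parts in Section \ref{sec:basic} is the classical Morrey--Kohn--H\"ormander computation, as in \cite[Section 5]{BDS}.

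One could quote the mean value inequality from \cite{LS,LT}, as is done in \cite{BDS}, and skip Section \ref{sec:subsol} at the price of a constant depending on the dimension. We include a direct proof, so that the theorem no longer rests on that theory. Its first step adapts Petrunin's use of the second variation formula to control the Laplacian of a Hopf--Lax transform; see \cite[Section 5]{ZZ} and \cite[Section 4]{MS}. Its second step differentiates an integral along a Hamilton--Jacobi flow, a device familiar from \cite{BGL}. For dimension-free estimates of a related kind, proved with the heat semigroup, see Wang \cite{Wang}.

Apart from basic functional analysis and Riemannian geometry, we use two classical facts, stated where they are needed: Alexandrov's theorem on convex functions and the Andreotti--Vesentini density lemma.

\section{Preliminaries on the Bergman projection and the operator $\dbar^*$}\label{sec:prelim}

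We denote pointwise inner products by $\langle\cdot,\cdot\rangle$ and $L^2(\mu)$ inner products by $(\cdot,\cdot)$, and drop the subscript $h$ from norms. The kernel is characterized by
\begin{equation}\label{reproduce}
K_\mu(\cdot,q)\in A^2(M,\mu),\qquad Pf(q)=\big(f,K_\mu(\cdot,q)\big)\quad\text{for all } f\in L^2(M,\mu).
\end{equation}

Our normalizations agree with \cite{BDS}. At a point where $h_{j\bar k}=\delta_{jk}$, the forms $dz^j$, $d\bar z^j$ are orthonormal, and so are the $d\bar z^j\wedge d\bar z^k$ with $j<k$. Hence $(0,1)$-forms satisfy Lagrange's identity
\begin{equation}\label{lagrange}
|\alpha\wedge w|^2+|\langle w,\alpha\rangle|^2=|\alpha|^2|w|^2 .
\end{equation}
On real $1$-forms the norm is that of $g$, so a real $\gamma$-Lipschitz function $\eta$ satisfies $|\dbar\eta|^2=\frac12|d\eta|^2\leq\frac12\gamma^2$ almost everywhere.

Multiplication by a bounded real Lipschitz function $\chi$ preserves $\dom\dbar$, and by duality also $\dom\dbar^*$. For $(0,1)$-forms $v$ in the respective domains,
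\begin{equation}\label{leibniz}
\dbar(\chi v)=\chi\dbar v+\dbar\chi\wedge v,\qquad \dbar^*(\chi v)=\chi\dbar^*v-\langle v,\dbar\chi\rangle .
\end{equation}

Since $A^2(M,\mu)$ is the kernel of $\dbar$ on functions, its orthogonal complement is the closure of the range of $\dbar^*$. Under \eqref{coercive} we have more precisely
\begin{equation}\label{range}
A^2(M,\mu)^\perp=\{\dbar^*v: v\in\dom\dbar^*,\ \dbar v=0\}.
\end{equation}
Indeed, suppose $\dbar^*v_j\to u$. Projecting $v_j$ onto $(\ker\dbar^*)^\perp$, which is the closure of the range of $\dbar$, we may assume $\dbar v_j=0$. Then $(v_j)$ is a Cauchy sequence by \eqref{coercive}, and its limit $v$ satisfies $\dbar v=0$ and $\dbar^*v=u$.

\section{A weighted $L^2$ bound for the Bergman projection}\label{sec:L2}

\begin{prop}\label{weighted}
Suppose that $\boxop$ is $b^2$-coercive. Let $\eta$ be a bounded real $\gamma$-Lipschitz function, with $\tau:=\gamma/(\sqrt2\,b)<1$. Then
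\[
\|e^\eta Pf\|\leq\frac2{1-\tau}\,\|e^\eta f\|\qquad\text{for all } f\in L^2(M,\mu).
\]
\end{prop}

\begin{proof}
By \eqref{range}, $f-Pf=\dbar^*v$ with $\dbar v=0$. Put $w=e^\eta v$, $X=\dbar^*w$, and $Y=\langle w,\dbar\eta\rangle$. Then \eqref{leibniz} gives
\[
\dbar w=\dbar\eta\wedge w,\qquad e^\eta(f-Pf)=X+Y,\qquad \dbar^*(e^\eta w)=e^\eta(X-Y).
\]
By \eqref{lagrange} and \eqref{coercive},
\[
\|\dbar w\|^2+\|Y\|^2=\int_M|\dbar\eta|^2|w|^2\,d\mu\leq\tau^2b^2\|w\|^2\leq\tau^2\big(\|\dbar w\|^2+\|X\|^2\big),
\]
and so $\|Y\|\leq\tau\|X\|$. As $Pf$ is orthogonal to $\dbar^*(e^\eta w)$,
\[
\|X\|^2-\|Y\|^2=\Re(X+Y,X-Y)=\Re(e^\eta f,X-Y)\leq\|e^\eta f\|\,\big(\|X\|+\|Y\|\big).
\]
Therefore $(1-\tau)\|X\|\leq\|X\|-\|Y\|\leq\|e^\eta f\|$, and
\[
\|e^\eta Pf\|\leq\|e^\eta f\|+(1+\tau)\|X\|\leq\frac{2}{1-\tau}\,\|e^\eta f\|.\qedhere
\]
\end{proof}

\section{From integrals to point values}\label{sec:mean}

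\subsection{A mean value inequality for subsolutions}\label{sec:subsol}
Here $\Delta$ is the nonpositive Laplace--Beltrami operator, and integrals over subsets of $M$ are taken with respect to $\vol$. The idea is that the maximum of a subsolution over balls of radius $r$ is again a subsolution, up to a first-order term. Its $L^2$ norm therefore grows at a controlled rate in $r$.

\begin{prop}\label{meanvalue}
Let $(M,g)$ be a complete Riemannian manifold with $\Ric\geq-\kappa g$, and let $u\geq0$ be a smooth function with $\Delta u\geq-\lambda u$, where $\kappa,\lambda\geq0$. Then, for every $p\in M$,
\[
u(p)^2\vol(p,1)\leq11\,e^{22(\lambda+\kappa^2)}\int_{B(p,11)}u^2 .
\]
\end{prop}

We use Alexandrov's theorem in the following form \cite[Sections 6.3--6.4]{EG}. A convex function on a ball in $\mathbb R^m$ has a second-order Taylor expansion at almost every point. Its distributional Hessian is the sum of the resulting pointwise Hessian and a positive semidefinite singular measure. The same then holds for \emph{semiconvex} functions, those which are locally the sum of a convex and a smooth function.

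\begin{proof}
For $x\in M$ and $0\leq r\leq1$, let
\[
U(x,r)=\max_{B(x,r)}u=\max_{\xi\in T_xM,\ |\xi|\leq1}u(\exp_xr\xi).
\]
In a local orthonormal frame, this is a maximum of smooth functions of $(x,r)$ with locally uniform $C^2$ bounds. Thus $U$ is locally Lipschitz, and semiconvex in coordinates. Below, $\nabla$ and $\Delta$ act on the variable $x$.

\emph{Step 1.} We claim that at each point $(x,r)$ with $0<r<1$ where $U$ has a second-order expansion,
\begin{equation}\label{HJ}
\partial_rU=|\nabla U|,\qquad\Delta U\geq-\lambda U-\kappa|\nabla U|.
\end{equation}
The equation follows by letting $\varepsilon\downarrow0$ in $U(x,r+\varepsilon)=\max_{B(x,\varepsilon)}U(\cdot,r)$.

For the inequality, choose a geodesic $c\colon[0,1]\to M$ of length $\ell\leq r$ from $x$ to a point $y$ with $u(y)=U(x,r)$. Extend $\xi\in T_xM$ to a parallel field $\xi_t$ along $c$. By the first and second variation formulas, the curve $t\mapsto\exp_{c(t)}\xi_t$ has energy
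\[
E(\xi):=\int_0^1\big|\partial_t\exp_{c(t)}\xi_t\big|^2dt=\ell^2-\int_0^1\langle R(\xi_t,\dot c)\dot c,\xi_t\rangle\,dt+O(|\xi|^3).
\]
Its length is at most $\rho(\xi):=(E(\xi)+r^2-\ell^2)^{1/2}$, so
\[
U\big(\exp_x\xi,\rho(\xi)\big)\geq u(\exp_y\xi_1),\qquad\text{with equality at }\xi=0.
\]
At $\xi=0$ we have $\rho=r$ and $d\rho=0$, and the Hessian of $\rho$ has trace
\[
-\frac1r\int_0^1\Ric(\dot c,\dot c)\,dt\leq\frac{\kappa\ell^2}{r}\leq\kappa .
\]
Recall that $\partial_rU\geq0$ and that $\xi\mapsto\xi_1$ is an isometry. Comparing the traces of the Hessians of the two sides at $\xi=0$, we get $\Delta U+\kappa\,\partial_rU\geq\Delta u(y)\geq-\lambda U$. This proves \eqref{HJ}.

\emph{Step 2.} Consider the shrinking cutoff and the Lipschitz function
\[
\chi(x,r)=\max\{11-9r-d(p,x),0\},\qquad I(r)=\int_M\chi U^2 .
\]
By the theorems of Alexandrov and Fubini, for almost every $r$ the inequality in \eqref{HJ} holds on $M$ in the sense of distributions. Test it against $\chi^2U$, which is nonnegative, Lipschitz, and compactly supported. With all integrals taken over $\{\chi(\cdot,r)>0\}$, we find
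\begin{align*}
\int\chi^2|\nabla U|^2&\leq\int\lambda\chi^2U^2+\int(2+\kappa\chi)U\,\chi|\nabla U|\\
&\leq\int\big(4+(\lambda+\kappa^2)\chi^2\big)U^2+\frac12\int\chi^2|\nabla U|^2 .
\end{align*}
Since $\chi\leq11$, this yields $\int\chi^2|\nabla U|^2\leq8\int U^2+22(\lambda+\kappa^2)I(r)$. The equation in \eqref{HJ} now gives, for almost every $r$,
\[
I'(r)=\int\big(2\chi U|\nabla U|-9U^2\big)\leq\int\big(\chi^2|\nabla U|^2-8U^2\big)\leq22(\lambda+\kappa^2)I(r).
\]
Hence $I(1)\leq e^{22(\lambda+\kappa^2)}I(0)$. Clearly $I(0)\leq11\int_{B(p,11)}u^2$. On $B(p,1)$ we have $\chi(\cdot,1)\geq1$ and $U(\cdot,1)\geq u(p)$, so $I(1)\geq u(p)^2\vol(p,1)$.
\end{proof}

\subsection{Application to holomorphic functions}

\begin{lem}\label{evaluation}
Let $(M,h)$ be complete with $\Ric\geq-\kappa g$, and assume condition \textup{(ii)} of Theorem \ref{main}. Put $C_0=11\,e^{22(2B+\kappa^2)}$. Then every holomorphic function $f$ on $M$ satisfies
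\[
|f(x)|^2e^{-2\psi(x)}\leq\frac{C_0}{\vol(x,1)}\int_{B(x,11)}|f|^2\,d\mu\qquad(x\in M).
\]
\end{lem}

\begin{proof}
Let $H=\det(h_{j\bar k})$. Differentiating the determinant and the inverse matrix, we obtain
\[
H^{-1}\partial_j(Hh^{j\bar k})=h^{j\bar k}h^{l\bar m}(\partial_jh_{l\bar m}-\partial_lh_{j\bar m})=h^{j\bar k}T^l_{jl}.
\]
For smooth real $w$, the divergence form of the Laplacian thus gives the familiar formula
\[
\Delta w=2\Re\big(H^{-1}\partial_j(Hh^{j\bar k}\partial_{\bar k}w)\big)=2\tr_{\omega_h}(i\partial\dbar w)+\langle dw,\theta\rangle .
\]
Take $w=\frac12\log(|f|^2+\varepsilon)-\psi$ with $\varepsilon>0$. The logarithmic term is plurisubharmonic, so
\[
e^{-w}\Delta e^w=2\tr_{\omega_h}(i\partial\dbar w)+\langle dw,\theta\rangle+|dw|^2\geq-2\tr_{\omega_h}(i\partial\dbar\psi)-\tfrac14|\theta|^2\geq-2B .
\]
Apply Proposition \ref{meanvalue} to $u=e^w$ and let $\varepsilon\to0$.
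\end{proof}

\section{A basic inequality for $\boxop$}\label{sec:basic}

\begin{prop}\label{basic}
If $(M,h)$ is complete and \eqref{curv} holds, then $\boxop$ is $b^2$-coercive.
\end{prop}

\begin{proof}
On a complete Hermitian manifold, smooth compactly supported forms are dense in $\dom\dbar\cap\dom\dbar^*$ for the norm $\|v\|+\|\dbar v\|+\|\dbar^*v\|$. This is the Andreotti--Vesentini lemma \cite[Lemma 3.3.1]{MMbook}, applied to the trivial line bundle with metric $e^{-2\psi}$. So it suffices to check \eqref{coercive} for such a form $v=v_{\bar k}\,d\bar z^k$.

Define the vector field $Z=Z^j\partial_j$ by $v_{\bar k}=h_{j\bar k}Z^j$. Its divergence with respect to $\mu$ is
\[
\dv Z=(\partial_j-2\partial_j\varphi)Z^j=-\dbar^*v .
\]
The field $W=\overline{Z^k}(\partial_{\bar k}Z^j)\partial_j$ is globally defined, because changes of coordinates are holomorphic. Commuting $\partial_{\bar k}$ with $\partial_j-2\partial_j\varphi$, we find
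\[
\dv W=S+\overline Z(\dv Z)+2(\partial_j\partial_{\bar k}\varphi)Z^j\overline{Z^k},\qquad S:=\partial_{\bar k}Z^j\,\overline{\partial_{\bar j}Z^k}.
\]
Since $\int_M\dv W\,d\mu=0$ and $\int_M\overline Z(\dv Z)\,d\mu=-\|\dv Z\|^2$, it follows that
\begin{equation}\label{MKH}
\|\dbar^*v\|^2=\int_M\Big(S+2(\partial_j\partial_{\bar k}\varphi)Z^j\overline{Z^k}\Big)d\mu .
\end{equation}

To bound $S$ at a point, choose coordinates in which $h_{j\bar k}=\delta_{jk}$ there, and put $a_{jk}=\partial_{\bar j}Z^k$. Differentiating $v_{\bar k}=h_{l\bar k}Z^l$ gives
\[
a_{jk}-a_{kj}=(\partial_{\bar j}v_{\bar k}-\partial_{\bar k}v_{\bar j})-\sum_l\overline{T^l_{jk}}\,Z^l .
\]
Summed over all $j$ and $k$, the squared moduli of the two terms on the right are $2|\dbar v|^2$ and $(T\circ\overline T)_{j\bar k}Z^j\overline{Z^k}$, respectively. Consequently
\[
S=\frac14\sum_{j,k}\big(|a_{jk}+a_{kj}|^2-|a_{jk}-a_{kj}|^2\big)\geq-|\dbar v|^2-\frac12(T\circ\overline T)_{j\bar k}Z^j\overline{Z^k}.
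\]
Inserting this in \eqref{MKH} and using \eqref{curv}, we conclude that
\[
\|\dbar v\|^2+\|\dbar^*v\|^2\geq\int_M\Big(2\,\partial_j\partial_{\bar k}\varphi-\tfrac12(T\circ\overline T)_{j\bar k}\Big)Z^j\overline{Z^k}\,d\mu\geq b^2\|v\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $p,q\in M$, and set
\[
k=K_\mu(\cdot,q),\qquad\eta=\gamma\min\{d(\cdot,q),d(p,q)\},\qquad N=\frac2{1-\gamma/(\sqrt2\,b)} .
\]
The function $\eta$ is bounded and $\gamma$-Lipschitz, so Lemma \ref{evaluation} gives, for $f\in A^2(M,\mu)$, $x\in M$, and either choice of sign,
\begin{equation}\label{point}
e^{\pm\eta(x)}|f(x)|\leq m(x)\,\|e^{\pm\eta}f\|,\qquad m(x):=e^{11\gamma+\psi(x)}\sqrt{\frac{C_0}{\vol(x,1)}}.
\end{equation}
Apply in turn \eqref{reproduce}, inequality \eqref{point} at the point $q$ (where $\eta$ vanishes), and Proposition \ref{weighted} for the weight $-\eta$:
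\[
\|e^\eta k\|^2=P(e^{2\eta}k)(q)\leq m(q)\,\|e^{-\eta}P(e^{2\eta}k)\|\leq N\,m(q)\,\|e^\eta k\|.
\]
Thus $\|e^\eta k\|\leq Nm(q)$, and \eqref{point} at the point $p$ yields
\[
e^{\gamma d(p,q)}|K_\mu(p,q)|\leq m(p)\,\|e^\eta k\|\leq N\,m(p)\,m(q).
\]
This is \eqref{decay} with $C=NC_0e^{22\gamma}$, which is the constant \eqref{constant}. The last assertion of the theorem is Proposition \ref{basic}.\qed

\end{document}
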